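\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathop{\bf E\/}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}

\title{Approximate Counting, the Lov\'asz Local Lemma\\ and the Price of Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of accuracy in approximate counting under Lov\'asz Local Lemma conditions. Our main result is a deterministic algorithm for CNF formulas with clause sizes between $k$ and $2k$ and degree $d$, where $k\ge 2\log d+2\log k+5$. For every $\delta>0$ it estimates the number of solutions within a factor $1\pm\eps$ in time $O(n^C\eps^{-\delta})$, where $C$ depends only on $\delta$, $k$ and $d$. Thus accuracy $1/n^c$ takes time $n^{o(c)}$. In earlier algorithms, deterministic or randomized, the exponent grows linearly in $c$.

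We show that the exponent cannot be made independent of $c$ unless $\mathrm{FPT}=\#\mathrm{W}[1]$. We also show that time $O(n(n/\eps)^{2/\eta})$ suffices when $k\ge(2+\eta)\log(8kd)$. Our algorithms use the recent subexponential algorithm for sparse constraint satisfaction problems as a subroutine. The main work is to reduce a sum over small connected structures in a much larger graph to instances that this subroutine can handle.
\end{abstract}

\section{Introduction}

\subsection{Background}

This paper is about how the time needed to count solutions depends on the accuracy that we demand. Take a CNF formula $\Phi$ on $n$ variables in which clauses have between $k$ and $2k$ variables and no variable occurs in more than $d$ clauses. Think of $k$ and $d$ as constants. Moitra \cite{Mo} showed that when $k\gtrsim 60\log d$, the number of satisfying assignments can be estimated deterministically within a factor $1\pm 1/n^c$ in time $n^{c\cdot\mathrm{poly}(k,d)}$.

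A long line of work has since weakened the condition on $k$ \cite{FGYZ,JPV,HWY,WY}. It is usually stated in terms of the probability $p$ that a constraint is violated and the degree $D$ of the dependency graph. Liu, Wang, Yin, Zhang and Zhou \cite{LWYZZ} recently reached $4ep(D+1)^2\le1$, which is optimal up to the constant by the hardness result of Bez\'akov\'a et al.\ \cite{BGGGS}. Under this condition they gave an exact sampler with near-linear expected time. For counting within $1\pm\eps$ they gave a randomized algorithm with time $\widetilde O((n/\eps)^2)$ and a deterministic one with time $(nD/\eps)^{O(kD)}$ over Boolean variables. Jain, Mizgerd and Pham \cite{JMP} and Achlioptas \cite{Ac} treat asymmetric conditions.

So sampling is now essentially as fast as one could hope. Counting is not. The randomized algorithms pay $1/\eps^2$ for averaging, and the deterministic ones enumerate connected structures of size about $\log(1/\eps)$. Either way, accuracy $1/n^c$ costs $n^{\Omega(c)}$. We ask:

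\begin{question}\label{q:one}
Under local lemma conditions, can accuracy $1/n^c$ be reached in time $n^{o(c)}$?
\end{question}

\begin{question}\label{q:two}
Can it even be reached in time $n^{O(1)}$, with one exponent for all constants $c$?
\end{question}

An estimate with $\eps=2^{-n-2}$ gives the exact count. Hence a running time of $n^C\eps^{-\delta}$ for every $\delta$ includes exact counting in subexponential time. Subexponential algorithms for $k$-SAT appeared only in October 2026, in preprints by OpenAI and by Anthropic. We use the general form due to Gaspers \cite{Ga}, whose paper gives the history and reports a formal verification in Lean. That algorithm alone does not answer Question~\ref{q:one}. It is subexponential in the size of the formula, and we need to be subexponential in $\log(n/\eps)$, which is far smaller. Nor can we simply restrict the formula to a ball of radius $\log(n/\eps)$, since such a ball may contain every variable.

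\subsection{Our Results}

Our main result answers Question~\ref{q:one} positively. Logarithms written $\log$ are binary.

\begin{theorem}[informal]\label{thm:informal}
Let $k\ge 2\log d+2\log k+5$. For every $\delta>0$ there are a constant $C$ and a deterministic algorithm that estimates the number of satisfying assignments of $\Phi$ within a factor $1\pm\eps$ in time $O(n^C\eps^{-\delta})$. For each constant $c\ge2$, accuracy $1\pm1/n^c$ can be reached in time $n^{O(c/(\log c)^{1/4})}$.
\end{theorem}

The formal statement is Theorem~\ref{thm:main}. It covers all constraint satisfaction problems with bounded arity, degree and domain size that satisfy $ep(2D^2+1)\le1$. This range is wider than that of \cite{LWYZZ} by a factor of more than two in $p$. The constant $C$ is large, and it grows as $\delta$ shrinks. Such growth is necessary, because Question~\ref{q:two} has a negative answer under a standard assumption (Theorem~\ref{thm:lower}):

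\begin{theorem}[informal]
Unless $\mathrm{FPT}=\#\mathrm{W}[1]$, accuracy $1\pm1/n^c$ cannot be reached deterministically in time $g(c)\,n^{O(1)}$, even when $d=12$ and $k\geq 21$ is fixed.
\end{theorem}

When there is slack in the condition on $k$, a simpler algorithm has a small exponent in $n$ too (Theorem~\ref{thm:small}):

\begin{theorem}[informal]\label{thm:informalsmall}
If $k\ge(2+\eta)\log(8kd)$ with $\eta>0$, then deterministic time $O(n(n/\eps)^{2/\eta})$ suffices. In particular, the time is $O(n^{1.04}\eps^{-0.04})$ throughout the range of Moitra's counting theorem.
\end{theorem}

Our approach to Theorem~\ref{thm:informal} starts from Barvinok's interpolation method \cite{Ba}. It reduces counting to finding the first $\ell=O(\log(n/\eps))$ Taylor coefficients of the logarithm of a polynomial. The method of Patel and Regts \cite{PR} finds such coefficients in time $2^{O(\ell)}\mathrm{poly}(n)$. We need the constant in this exponent to be arbitrarily small.

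We write each coefficient as a sum over labeled trees of size $O(\ell)$ in a large graph, and cut each tree into $r$ pieces. One piece can be enumerated cheaply. The difficulty is that all pairs of pieces may interact, and describing their contacts could take $r\ell$ bits. So we enumerate a small fraction of the pieces, called seeds. The region near the seeds has size $O(\ell)$, and the subexponential algorithm handles it directly. Away from the seeds, each contact can be located by walking along a piece until it meets a seed. For a good choice of seeds these walks are short in total. The pieces then form a sparse instance with $r$ constraints over large domains, and the subexponential algorithm applies a second time.

Several ingredients are borrowed. Section~\ref{sec:zero} extends the $2$-tree expansion of \cite{LWYZZ}, which builds on Alon \cite{Al}, to complex weights. Theorem~\ref{thm:informalsmall} is a fairly direct combination of their recursion with \cite{Ga}. Section~\ref{sec:rooted} uses the Mayer--Montroll equations \cite{MM}, unrolled in layers in the manner of Cartier and Foata \cite{CF}. The analysis of the seeds is a sampling argument in the style of Clarkson and Shor \cite{CS}, and the choice of a thin boundary resembles Baker's layering \cite{Bak}. Other reductions to the new subexponential algorithms, based on containers and sparsification, appear in \cite{KKN,KPSXZ}.

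\subsection{Further Applications}

High accuracy matters in inference, where one wants conditional probabilities to many digits. Our algorithm provides these. Moreover the computation of Taylor coefficients makes no use of the local lemma, so it also speeds up the algorithm of Weitz \cite{We} at high accuracy.

\begin{corollary}\label{cor:apps}
For every $\delta>0$, each of the following can be estimated deterministically within a factor $1\pm\eps$ in time $n^{O(1)}\eps^{-\delta}$:
\begin{enumerate}
\item[(1)] the probability that a given variable is true in a uniformly random satisfying assignment of $\Phi$, if $k\ge2\log d+2\log k+6$;
\item[(2)] the partition function of the hard-core model on $n$-vertex graphs of maximum degree $d\ge3$, for any fixed rational $0<\lambda<(d-1)^{d-1}/(d-2)^d$.
\end{enumerate}
\end{corollary}

\section{Preliminaries}

From now on $\Phi$ is a constraint satisfaction problem with $n$ variables, each taking $q\geq 2$ values, and $m$ constraints. Each constraint depends on between $1$ and $K$ variables and shares variables with at most $D\ge1$ other constraints. A uniformly random assignment violates it with probability at most $p$. We treat $K,D,q,p$ as constants, and note that $m\le(D+1)n$. A CNF formula as in the introduction has
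\begin{equation}\label{eq:cnf}
K=2k,\qquad p=2^{-k},\qquad D=2kd-1,\qquad 2D^2+1\le8k^2d^2 .
\end{equation}
Let $A_c$ be the indicator that the constraint $c$ is violated. For a set $S$ of constraints put
$$Z_S(z)=\E\prod_{c\in S}(1-zA_c),$$
and write $Z(z)$ when $S$ contains all constraints. The number of solutions is $q^nZ(1)$. Throughout, $0<\eps<1$ and estimates are written in floating point.

A \emph{ring CSP} has variables with finite domains, and constraints that are functions of some of the variables with values in a commutative ring $\cR$. Its \emph{partition function} is the sum, over all assignments, of the product of the constraints. The \emph{width} of a constraint is the sum of the logarithms of the domain sizes of its variables. An \emph{operation} is a machine step, a ring addition or multiplication, or an evaluation of a constraint.

\begin{theorem}[{\cite[Theorem 27]{Ga}}]\label{thm:tool}
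Suppose that the constraints of a ring CSP have widths at most $B$, and that the widths sum to at most $W$. Then the partition function can be computed deterministically with
$$2^{O(W/\sqrt{\log(2+W/B)})}$$
operations, in addition to reading the instance. The hidden constant does not depend on the ring.
\end{theorem}

Call a set $U$ of vertices in a graph \emph{anchored} at $Y$ if every component of the subgraph induced by $U$ meets $Y$.

\begin{observation}\label{obs:count}
In a graph of maximum degree $\Delta$, at most $2^{|Y|+\Delta t}$ sets of size at most $t$ are anchored at $Y$. They can be listed with polynomial overhead.
\end{observation}

\begin{proof}
Specify $U\cap Y$. Then search $U$ from there, using $\Delta$ bits at each vertex to say which of its neighbors are in $U$.
\end{proof}

Finally we record the form of interpolation that we need.

\begin{lemma}[\cite{Ba}]\label{lem:interp}
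Fix $\eta>0$. Let $P$ be a rational polynomial of degree at most $m$, with $P(0)=1$ and no zeros within distance $\eta$ of $[0,1]$. Then $\ln P(1)$ can be computed within $\pm\eps$, in polynomial time, from the first $\ell=O(\log(2m/\eps))$ Taylor coefficients of $\ln P$ at $0$.
\end{lemma}

\begin{proof}
By \cite[Lemma 2.2.3]{Ba} there are $\beta>1$ and a polynomial $\varphi$, depending only on $\eta$, such that $\varphi(0)=0$, $\varphi(1)=1$, and $\varphi$ maps the disk $|w|\le\beta$ into the open $\eta$-neighborhood of $[0,1]$. A small perturbation makes $\varphi$ rational. The polynomial $P\circ\varphi$ has $O(m)$ roots, all outside the disk. So the $j$th Taylor coefficient of $\ln P\circ\varphi$ is $O(m\beta^{-j})$. We output the sum of the first $\ell$ of them, which are determined by the first $\ell$ coefficients of $\ln P$.
\end{proof}

\section{A Zero-Free Region}\label{sec:zero}

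In this section distances between constraints are measured in the dependency graph of $\Phi$. Fix a set $S$ of constraints and a constraint $a\notin S$, and consider the following branching procedure. Start with $T=\{a\}$ and $S'=S$. While some $b\in S'$ is at distance exactly two from $T$, remove the first such $b$ from $S'$, and either discard it or add it to $T$.

Let $\mathcal T(S,a)$ be the family of final sets $T$. Each $T$ determines the run that produced it, and so determines the final set $S'$. Let $S_T$ be the set of constraints in $S$ at distance at least three from $T$, and put
$$w_T(z)=\E\prod_{c\in T}A_c\prod_{c\in S'\setminus S_T}(1-zA_c).$$

\begin{lemma}\label{lem:expand}
We have
$$Z_{S\cup\{a\}}(z)=Z_S(z)+\sum_{T\in\mathcal T(S,a)}(-z)^{|T|}\,w_T(z)\,Z_{S_T}(z).$$
Moreover $|S\setminus S_T|\le D^2|T|$ and $|w_T(z)|\le\big(p\max(1,|1-z|)^D\big)^{|T|}$.
\end{lemma}

\begin{proof}
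Let $M(T,S')=\E\prod_{c\in T}A_c\prod_{c\in S'}(1-zA_c)$. Then $Z_{S\cup\{a\}}=Z_S-zM(\{a\},S)$. Expanding the factor of $b$ gives
$$M(T,S')=M(T,S'\setminus\{b\})-zM(T\cup\{b\},S'\setminus\{b\}),$$
and these are the two branches of the procedure. At the end, each constraint in $S'$ is either adjacent to $T$ or in $S_T$. Constraints in $S_T$ share no variable with $T$ or its neighbors, so $M(T,S')=w_TZ_{S_T}$.

Each member of $S\setminus S_T$ is at distance one or two from a member of $T$, and a constraint has at most $D^2$ others at these distances. The members of $T$ have disjoint variables and at most $D|T|$ neighbors in total, which gives the bound on $w_T$.
\end{proof}

\begin{lemma}\label{lem:gen}
If $x,y\ge0$ and $y(1+x)^{D^2}\le x$, then $\sum_{T\in\mathcal T(S,a)}y^{|T|}\le x$.
\end{lemma}

\begin{proof}
Each $T$ contains $a$ and is connected in the square of the dependency graph, which has degree at most $D^2$. Choosing spanning trees maps the sets $T$ injectively to rooted subtrees of the $D^2$-ary tree. Let $x_j$ be the generating function of such subtrees with at most $j$ levels. Then $x_0=0$ and $x_{j+1}=y(1+x_j)^{D^2}$, so $x_j\le x$ for all $j$.
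\end{proof}

Set $\alpha=1/(2D^2+1)$, so that $(1+\alpha)/(1-\alpha)=1+D^{-2}$.

\begin{theorem}\label{thm:zero}
If $ep(2D^2+1)\le1$, then $Z(z)\ne0$ within distance $\eta$ of $[0,1]$, where $\eta>0$ depends only on $D$.
\end{theorem}

\begin{proof}
Choose $\eta$ so that $(1+\eta)^{D+1}(1+D^{-2})^{D^2}\le e$, and let $z$ be within distance $\eta$ of $[0,1]$. We prove by induction on $|S|$ that $Z_S(z)\neq0$ and $|Z_{S\cup\{a\}}/Z_S-1|\le\alpha$ for all $a\notin S$.

Adding the constraints of $S$ one at a time shows that $Z_S\ne0$ and that $|Z_{S_T}/Z_S|\le(1-\alpha)^{-D^2|T|}$. By Lemma~\ref{lem:expand},
$$|Z_{S\cup\{a\}}/Z_S-1|\le\sum_Ty^{|T|},\qquad\text{where } y=p(1+\eta)^{D+1}(1-\alpha)^{-D^2}.$$
Since $y(1+\alpha)^{D^2}\le ep\le\alpha$, Lemma~\ref{lem:gen} completes the induction.
\end{proof}

\section{From Taylor Coefficients to Rooted Sums}\label{sec:rooted}

Our next goal is to express the coefficients of $\ln Z$ as sums in which weights are local and every configuration is connected to a root.

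\begin{definition}
Let $\Gamma$ be a directed acyclic graph with $N\ge2$ vertices, each incident to at most $\Delta\ge2$ edges. Let $o$ be a vertex with no incoming edges. Each vertex $v$ has a function $f_v$, with values in a commutative ring $\cR$, of the labels in $\{0,\dots,h\}$ on its edges.

Given a labeling of all edges, a vertex is \emph{active} if it is $o$ or has a nonzero edge. The labeling is \emph{admissible} if each active vertex other than $o$ has a nonzero incoming edge. Its \emph{weight} is the product of the $f_v$ over the active vertices. The \emph{rooted sum} $H_L$ is the total weight of the admissible labelings with at most $L$ active vertices.
\end{definition}

An \emph{atom} is a constraint of $\Phi$ together with one assignment to its variables that violates it. For a set $U$ of atoms, let $\pi(U)$ be the probability that a random assignment agrees with all of them. Atoms of the same constraint exclude each other, so $Z(z)=\sum_U(-z)^{|U|}\pi(U)$. For a set $X$ of atoms define the formal power series
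$$\mu(X)=\frac1{Z(z)}\sum_{U\supseteq X}(-z)^{|U|}\pi(U).$$
Then $\mu(\emptyset)=1$ and $z\,(\ln Z)'=\sum_a\mu(\{a\})$, where $a$ ranges over the $O(n)$ atoms.

\begin{lemma}\label{lem:reduce}
For each atom $a$ and each $\ell\ge1$, we can construct in polynomial time a rooted sum over $\mathbb Z[1/q][z]/(z^{\ell+1})$ that equals $\mu(\{a\})$ modulo $z^{\ell+1}$. It has $N=O(n\ell)$, $L=O(\ell)$, $\Delta=O(1)$ and $h=3$.
\end{lemma}

\begin{proof}
For a variable $x$ that occurs in $X$, let $g_x(X,U)=0$ if two atoms of $X\cup U$ give $x$ different values. Otherwise let $g_x(X,U)$ be $1$ if $x$ occurs in $U$, and $1/q$ if it does not. Put
$$F(X,U)=\mathbf 1[X\cap U=\emptyset]\prod_{x\text{ in }X}g_x(X,U).$$
If $U$ is disjoint from $X$, then $\pi(X\cup U)=\pi(U)F(X,U)$. Also $F(X,U)$ depends on $U$ only through $U\cap\mathcal N(X)$, where $\mathcal N(X)$ is the set of atoms that have a variable in common with an atom of $X$. By M\"obius inversion,
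$$F(X,U)=\sum_{V\subseteq Y\subseteq U\cap\mathcal N(X)}(-1)^{|Y\setminus V|}F(X,V).$$
Multiplying by $(-z)^{|X|+|U|}\pi(U)/Z(z)$ and summing over all $U$ gives
$$\mu(X)=(-z)^{|X|}\sum_{V\subseteq Y\subseteq\mathcal N(X)}(-1)^{|Y\setminus V|}F(X,V)\,\mu(Y).$$
Applying this $\ell$ times, we get modulo $z^{\ell+1}$ that
\begin{equation}\label{eq:unroll}
\mu(\{a\})\equiv\sum\ \prod_{t=0}^{\ell-1}(-z)^{|X_t|}(-1)^{|X_{t+1}\setminus V_{t+1}|}F(X_t,V_{t+1}).
\end{equation}
The sum is over sequences with $X_0=\{a\}$, $V_{t+1}\subseteq X_{t+1}\subseteq\mathcal N(X_t)$ and $X_\ell=\emptyset$. Indeed, if $X_\ell\ne\emptyset$ then every $X_t$ is nonempty and the contribution is divisible by $z^{\ell+1}$.

Now let $\Gamma$ have a vertex $(b,t)$ for each atom $b$ and $0\le t\le\ell$, and a vertex $(x,t)$ for each variable $x$ and $0\le t<\ell$. When $x$ occurs in $b$, add the edges $(b,t)\to(x,t)\to(b,t+1)$. The root is $(a,0)$. We encode a sequence as follows. The edge $(b,t)\to(x,t)$ has label $1$ if $b\in X_t$ and label $0$ otherwise. The edge $(x,t)\to(b,t+1)$ has label $0$ if $x$ does not occur in $X_t$. Otherwise it has label $1$, $2$ or $3$ according to whether $b\notin X_{t+1}$, $b\in X_{t+1}\setminus V_{t+1}$ or $b\in V_{t+1}$.

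The vertex functions vanish except in these cases:
\begin{enumerate}
\item[(1)] The root has value $-z$ if all its outgoing labels are $1$.
\item[(2)] Another vertex $(b,t)$ requires its nonzero incoming labels to share one value. If this value is $1$, all outgoing labels must be $0$, and otherwise they must all be $1$. The function is $1$, $z$ or $-z$ for the values $1$, $2$ or $3$.
\item[(3)] A vertex $(x,t)$ requires all its outgoing labels to be nonzero, and requires that no atom containing $x$ lies in both $X_t$ and $V_{t+1}$. The function is then $g_x(X_t,V_{t+1})$, which can be read from the edges at $(x,t)$.
\end{enumerate}
Admissible labelings of nonzero weight are encodings of sequences in \eqref{eq:unroll}, and each sequence has the same weight as its encoding. An encoding has $O(\sum_t|X_t|)$ active vertices, and its weight vanishes if $\sum_t|X_t|>\ell$. So we can take $L=O(\ell)$.
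\end{proof}

\section{Evaluating a Rooted Sum}\label{sec:core}

This section proves our main technical result. Here $O(\cdot)$ hides constants that depend only on $\Delta$ and $h$, while $O_r(\cdot)$ may also depend on $r$.

\begin{theorem}\label{thm:core}
For every integer $r\ge2$, the rooted sum $H_L$ can be computed deterministically with
$$O_r\big(N^{r+O(1)}\,2^{O(L/(\log r)^{1/4})}\big)$$
operations.
\end{theorem}

The active vertices of an admissible labeling are anchored at $\{o\}$. By Observation~\ref{obs:count}, brute force therefore takes $2^{O(L)}N^{O(1)}$ operations. So we may assume that $r\ge2(\Delta+1)$ and that $L$ is large in terms of $r$. Set
$$\theta=1/\lceil(\log r)^{1/4}\rceil,\qquad b=\lceil2(\Delta+1)L/r\rceil .$$
Factors of the form $L^{O_r(1)}$ are $O_r(2^{\theta L})$, and we absorb them without further comment.

\subsection{Cutting the Tree into Pieces}

Fix an order on the edges of $\Gamma$. In an admissible labeling, the \emph{parent} of an active vertex $v\ne o$ is the tail of its first nonzero incoming edge. Since $\Gamma$ is acyclic, the active vertices form a tree rooted at $o$. We want both ends of an edge to see whether it is in the tree. So we add a flag to each nonzero label, and set $f_v$ to zero unless the first nonzero incoming edge of $v$ is its only flagged incoming edge. There are now $2h+1$ labels.

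Given a set $M\ni o$ of active vertices, let $P$ consist of $M$ and the children of its members. The \emph{piece} of $v\in P$ is the set of active vertices whose nearest ancestor in $P$ is $v$, where a vertex is its own ancestor. The piece of a vertex of $M$ is just that vertex. Call $M$ \emph{balanced} if
\begin{enumerate}
\item[(1)] the piece of each vertex of $P\setminus M$ has fewer than $b$ vertices, and
\item[(2)] for each $v\in M\setminus\{o\}$, the pieces of the children of $v$ outside $M$ have at least $b-1$ vertices in total.
\end{enumerate}

\begin{lemma}
An admissible labeling with at most $L$ active vertices has exactly one balanced set, and for this set $|P|\le r$.
\end{lemma}

\begin{proof}
Let $\sigma(v)$ be one plus the sum of $\sigma(u)$ over the children $u\notin M$ of $v$. For $v\notin M$, the number $\sigma(v)$ is at most the size of the piece containing $v$, with equality if $v\in P$. So $M$ is balanced exactly when $M\setminus\{o\}=\{v\neq o:\sigma(v)\ge b\}$. This rule determines $M$ from the leaves upward. By (2) we have $|M|\le1+L/b$, and hence $|P|\le(\Delta+1)(1+L/b)\le r$.
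\end{proof}

The \emph{plan} of a labeling consists of its balanced set $M$, the labels on the edges at $M$, and the sizes of the pieces. These data determine $P$, and conditions (1) and (2) can be checked from them alone. There are $O_r(N^rL^r)$ possible plans, and we handle each one separately.

Fix a plan. Write $P=\{p_1,p_2,\dots\}$ with $p_1=o$. Let $b_i\le b$ be the prescribed size of the piece of $p_i$, with $b_i=0$ for $|P|<i\le r$, so that $\sum_ib_i\le L$. For $v\in M$, set $f_v$ to zero on labels that disagree with the plan. It remains to sum over the admissible labelings in which all of $P$ is active and the pieces have sizes $b_i$.

\subsection{Letting the Pieces Collide}

Pieces must be disjoint, which is a condition on all of $\Gamma$. We remove it by inclusion--exclusion, placing each piece in its own copy of the graph.

The \emph{lifted graph} has a \emph{node} $(v,i)$ for every vertex $v$ and every \emph{color} $i\in\{1,\dots,r\}$. We say that $(v,i)$ lies over $v$. Over each edge $u\to v$ of $\Gamma$ there are edges $(u,i)\to(v,j)$ for all $i,j$, and they carry the same $2h+1$ labels. For $i<j$ there is also a \emph{collision edge} between $(v,i)$ and $(v,j)$, with label $0$ or $1$. The nodes $(p_i,i)$ are the \emph{roots}. A node is active if it is a root or has a nonzero edge of either kind.

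\begin{definition}
A \emph{term} is a labeling of the lifted graph such that:
\begin{enumerate}
\item[(T1)] At each node, at most one edge over any given edge of $\Gamma$ is nonzero. Thus the node $(v,i)$ sees a labeling of the edges at $v$.
\item[(T2)] Each active node other than $(o,1)$ has exactly one flagged incoming edge. Unless the node is a root, this edge comes from a node of the same color. The only active node over $p_i$ is $(p_i,i)$.
\item[(T3)] Exactly $b_i$ nodes of color $i$ are active.
\end{enumerate}
Its weight is the product of the $f_v$ over the active nodes $(v,i)$, times $-1$ for each nonzero collision edge.
\end{definition}

\begin{lemma}\label{lem:terms}
The total weight of the terms equals the total weight of the labelings with the given plan.
\end{lemma}

\begin{proof}
By (T2), whether a node is active does not depend on the collision edges. Fix all other labels. A collision edge is free if both its ends are active, and is zero otherwise. So the sum over the collision edges vanishes unless each vertex has at most one active node over it. In that case the term projects to an admissible labeling of $\Gamma$ of the same weight. By (T2), the color of an active vertex is the index of its piece. Hence projection is a bijection from these terms to the labelings with the given plan.
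\end{proof}

In every term, (T2) and acyclicity imply that the active nodes of color $i$ form a tree $\mathcal T_i$ with root $(p_i,i)$. Its edges are the flagged edges within color $i$. Call a nonzero edge between different colors a \emph{link}, and say that a node \emph{touches} color $j$ if a link joins it to a node of color $j$.

\subsection{Choosing the Seeds}

The \emph{tour} of $\mathcal T_i$ is the depth-first closed walk from its root, with children taken in the fixed order. All tours together have at most $2L$ steps. For a set $J$ of colors, the tour carries along a set $\Lambda_J$ of colors, initially empty. At each visit to a node, including the first visit to the root, it updates this set:
\begin{quote}
If the node touches a color in $J$, then $\Lambda_J$ becomes empty. Otherwise all colors that the node touches are added to $\Lambda_J$.
\end{quote}
Let $\Lambda_J(e)$ be the set carried along the step $e$, and let $c_J=\sum_e|\Lambda_J(e)|^2$, summed over the steps of all tours. Call $J$ \emph{good} if
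$$\sum_{i\in J}b_i\le3\theta L\qquad\text{and}\qquad c_J\le12L/\theta^2 .$$

\begin{lemma}
Every term has a good set.
\end{lemma}

\begin{proof}
Put each color in $J$ independently with probability $\theta$. Fix a step $e$. List the colors touched by the tour before $e$, most recently touched first, breaking ties in a fixed way. This list does not depend on $J$, and $\Lambda_J(e)$ is an initial segment of it that avoids $J$. Hence $\Pr[|\Lambda_J(e)|\ge t]\le(1-\theta)^t$ and
$$\E|\Lambda_J(e)|^2\le\sum_{t\ge1}(2t-1)(1-\theta)^t\le2/\theta^2 .$$
Thus $\E c_J\le4L/\theta^2$, and also $\E\sum_{i\in J}b_i\le\theta L$. By Markov's inequality each condition fails with probability at most $1/3$.
\end{proof}

The \emph{seed set} of a term is its first good set in a fixed order. Every term must be counted once, so we need to recognize the seed set by local checks. To this end we \emph{annotate} each edge of each $\mathcal T_i$ with the sets $\Lambda_{J'}(e)$, for both steps $e$ along the edge and all sets $J'$ of colors. A node can check the update rule from its own edges, and each term has exactly one annotation that passes all these checks. Links carry no annotation. Labels, together with annotations, now come from an alphabet of size $Q=O_r(1)$.

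\subsection{A Thin Boundary}

Consider a term with seed set $J$. Let $X$ consist of $P$ and the vertices under the active nodes with colors in $J$. Then $|X|\le r+3\theta L\le4\theta L$. Measure distances in $\Gamma$ ignoring directions. \emph{Layer} $t$ is the set of edges of $\Gamma$ joining a vertex at distance $t$ from $X$ to one at distance $t+1$. Let $n_t$ be the number of nonzero edges over layer $t$. By (T1) and (T3), $\sum_tn_t\le\Delta L$.

Choose an integer $s\ge r^2$, of size $O_r(1)$, such that $4er^2Qt\le2^t$ for all $t\ge s$. Let $\tau$ be the least $t\ge s$ with
$$t\,n_t\le\theta L .$$
Then $\tau\le\lceil se^{\Delta/\theta}\rceil=O_r(1)$, since otherwise $\sum_tn_t>\theta L\cdot\Delta/\theta$. The edges over layer $\tau$ form the \emph{boundary}.

The \emph{record} of the term consists of:
\begin{enumerate}
\item[(1)] the numbers $c_{J'}$ for all $J'$, which determine $J$;
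\item[(2)] the set of active nodes of each color in $J$, which determines $X$;
\item[(3)] the numbers $\tau$ and $n_s,\dots,n_\tau$;
\item[(4)] the labels and annotations on the boundary.
\end{enumerate}

\begin{lemma}\label{lem:records}
We can list $O_r(2^{O(\theta L)})$ records that include the record of every term.
\end{lemma}

\begin{proof}
There are $L^{O_r(1)}$ choices for (1) and (3). By Observation~\ref{obs:count} there are $O_r(2^{3\Delta\theta L})$ choices for (2). The boundary has at most $E=4\theta Lr^2\Delta^{\tau+1}$ edges, and at most $u=\theta L/\tau$ of them are nonzero. So the number of choices for (4) is at most
$$(eEQ/u)^u=(4er^2Q\tau\,\Delta^{\tau+1})^{\theta L/\tau}\le(2\Delta^2)^{\theta L}.\qedhere$$
\end{proof}

We keep only those records in which $\tau$ is indeed the least $t\geq s$ with $tn_t\le\theta L$, and exactly $n_\tau$ boundary edges are nonzero. Fix such a record. Nodes over vertices within distance $\tau$ of $X$ are \emph{inside}, and all others are \emph{outside}. Only boundary edges join the two parts, and their labels are now fixed. Let $Y$ be the set of vertices under the outside ends of the nonzero boundary edges. Then
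\begin{equation}\label{eq:Y}
|Y|\le n_\tau\le L/r^2 .
\end{equation}

\subsection{How Long Are the Messages?}

For colors $i\ne j$, a \emph{message} is a labeling of the edges that join outside nodes of color $i$ to outside nodes of color $j$. Its \emph{length} is the least size of a set $U$, anchored at $Y$, that contains the vertices under both ends of each of its nonzero edges. Given $U$, only $O(|U|)$ edges between the two colors can be nonzero, and each has at most $2h+1$ labels. By Observation~\ref{obs:count}, there are at most
\begin{equation}\label{eq:messages}
2^{|Y|+O(t)}
\end{equation}
messages of length at most $t$ between two given colors. We can list them, with their lengths, by running through the sets $U$. It is essential that the constant in \eqref{eq:messages} does not depend on $r$.

\begin{lemma}\label{lem:lengths}
In every term with the given record, the length $\ell_{ij}$ of the message between $i$ and $j$ satisfies
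$$\sum_j\ell_{ij}\le\frac{(\Delta+1)\sqrt{24bL}}{\theta}\quad\text{for each }i,\qquad\qquad\sum_{i,j}\ell_{ij}\le\frac{5(\Delta+1)L}{\theta}.$$
\end{lemma}

\begin{proof}
Let $\lambda_{ij}$ be the number of steps $e$ in the tour of $\mathcal T_i$ with $j\in\Lambda_J(e)$. We claim that $\ell_{ij}\le(\Delta+1)\lambda_{ij}$.

Let $y$ be an outside node of color $i$ that touches $j$. Follow the tour from a visit to $y$ until its first step into an inside node. There is such a step, because the tour ends at the root, which is inside. A node that touches a color in $J$ lies within distance one of $X$, so no outside node does. Hence $j\in\Lambda_J(e)$ for every step $e$ that we followed. The last of these steps uses a nonzero boundary edge, so it starts over $Y$.

Let $U$ consist of the vertices under the starting nodes of these steps, over all $y$, together with their neighbors in $\Gamma$. Then $U$ is anchored at $Y$, it contains the vertices under both ends of every link in the message, and $|U|\le(\Delta+1)\lambda_{ij}$. This proves the claim.

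Finally, $\sum_j\lambda_{ij}$ is the sum of $|\Lambda_J(e)|$ over the tour of $\mathcal T_i$, which has at most $2b$ steps. The Cauchy--Schwarz inequality gives $\sum_j\lambda_{ij}\le\sqrt{2b\,c_J}$ and $\sum_{i,j}\lambda_{ij}\le\sqrt{2L\,c_J}$. Now use $c_J\le12L/\theta^2$.
\end{proof}

\subsection{Summing Over the Two Sides}

We can now prove Theorem~\ref{thm:core}.

\begin{proof}
Fix a plan and a record. We first write the total weight of their terms as a product of two partition functions.

Conditions (T1) and (T2), the update rule, and part (2) of the record can all be checked at single nodes. What remains is to prescribe the number of active nodes of each color, the numbers $c_{J'}$, and $n_s,\dots,n_{\tau-1}$. Each of these $O_r(1)$ quantities is a sum of nonnegative contributions of nodes, and its prescribed value is $O_r(L)$. Introduce an indeterminate for each, and work with polynomials over $\cR$ truncated above the prescribed degrees. One operation in this larger ring costs $L^{O_r(1)}$ operations in $\cR$.

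Give each node the following function of its edges. It is $0$ if a check fails, and otherwise $1$ if the node is inactive. For an active node over $v$ that passes its checks, it is $f_v$, times $-1$ for each nonzero collision edge to a higher color, times the monomial that records the node's contributions. Let $Z_{\rm in}$ and $Z_{\rm out}$ be the partition functions of the inside and outside nodes, with the boundary fixed. The total weight that we want is the coefficient of the prescribed monomial in $Z_{\rm in}Z_{\rm out}$.

\textbf{The inside.} There are at most $r|X|\Delta^{\tau+1}=O_r(L)$ inside nodes, each of width $O_r(1)$. By Theorem~\ref{thm:tool}, computing $Z_{\rm in}$ takes $2^{O_r(L/\sqrt{\log L})}=O_r(2^{\theta L})$ operations.

\textbf{The outside.} We may omit any outside labeling that does not extend to a term with our record, since it does not affect the prescribed coefficient. So we omit those with more than $b$ active nodes of some color, and those whose lengths violate Lemma~\ref{lem:lengths}. Enumerate the $L^{O_r(1)}$ symmetric matrices $(\ell_{ij})$ that the lemma allows.

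For each matrix we form a ring CSP. It has a variable for each pair $\{i,j\}$ of colors, whose domain is the set of messages of length exactly $\ell_{ij}$. It has a constraint for each color $i$. This constraint multiplies the functions of the outside nodes of color $i$, and sums over the labels of the edges between these nodes. By \eqref{eq:Y}, \eqref{eq:messages} and Lemma~\ref{lem:lengths}, there is a constant $A=O(1)$ such that every constraint has width at most $B$ and the total width is at most $W$, where
$$B=\frac{AL}{\theta\sqrt r},\qquad W=\frac{AL}{\theta}.$$
Since $W/B=\sqrt r$, Theorem~\ref{thm:tool} uses $2^{O(L/(\theta\sqrt{\log r}))}=2^{O(\theta L)}$ operations. Listing the domains takes $2^{O(B)}N^{O(1)}\le2^{O(\theta L)}N^{O(1)}$ operations.

We must also evaluate the constraint of color $i$. Following parents from an active outside node of this color leads to a nonzero boundary edge. So the vertices under these nodes form a set of size at most $b$ anchored at $Y$, and there are at most $2^{|Y|+\Delta b}$ choices for it. There are then $2^{O(b)}$ choices for the labels within color $i$. The annotations are forced, because tracing the tour backward from an outside step leads to a boundary edge, whose annotation is fixed. One evaluation therefore takes $O_r(2^{O(L/r)}N^{O(1)})$ operations in the larger ring.

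Altogether each plan and record costs $O_r(2^{O(\theta L)}N^{O(1)})$ operations. We sum over the records of Lemma~\ref{lem:records} and over the $O_r(N^rL^r)$ plans. By Lemma~\ref{lem:terms} the result is $H_L$.
\end{proof}

\section{Applications}

\subsection{Counting to High Accuracy}

The following lemma needs no condition on $p$.

\begin{lemma}\label{lem:coeff}
For every integer $r\ge2$, the first $\ell$ Taylor coefficients of $\ln Z(z)$ can be computed exactly in deterministic time $O_r(n^{r+O(1)}2^{O(\ell/(\log r)^{1/4})})$. The constants in the exponents depend only on $K,D,q$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:reduce} and Theorem~\ref{thm:core} to each atom. It remains to bound the cost of a ring operation. By \eqref{eq:unroll}, the first $\ell$ coefficients of $\mu(\{a\})$ are integer multiples of $q^{-K\ell}$ of absolute value $2^{O(n\ell)}$. So we can recover them from their residues modulo $q^t+1$, for a large enough $t=O(n\ell)$. Note that $q$ is invertible for this modulus. Each ring operation then takes time polynomial in $n$ and $\ell$.
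\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $ep(2D^2+1)\le1$. There is a constant $A$, depending only on $K,D,q$, with the following property. For every integer $r\ge2$, a deterministic algorithm estimates the number of solutions of $\Phi$ within a factor $1\pm\eps$ in time
$$O_r\big(n^{r+A}\,\eps^{-A/(\log r)^{1/4}}\big).$$
\end{theorem}

\begin{proof}
The polynomial $Z$ has degree at most $m$ and $Z(0)=1$. By Theorem~\ref{thm:zero} and Lemma~\ref{lem:interp}, its logarithm at $1$ can be found within $\pm\eps/4$ from $\ell=O(\log(2n/\eps))$ Taylor coefficients. Compute these with Lemma~\ref{lem:coeff}, exponentiate, and multiply by $q^n$.
\end{proof}

Theorem~\ref{thm:informal} follows. By \eqref{eq:cnf} its hypothesis gives $ep(2D^2+1)\le8e/32<1$. For the first bound, choose $r$ with $A/(\log r)^{1/4}\le\delta$. For the second, take $\eps=n^{-c}$ and $r=\lceil\sqrt c\,\rceil$.

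\begin{proof}[Proof of Corollary~\ref{cor:apps}]
For (1), setting the variable to true leaves a formula with $p\le2^{1-k}$. Apply Theorem~\ref{thm:main} to this formula and to $\Phi$, and divide.

For (2), put a Boolean variable on each edge of the graph and read it as an orientation. Add pendant half-edges so that each vertex has exactly $d$ variables. Let the constraint of a vertex be violated when all its variables point toward it. Adjacent constraints are never violated together, so $Z(z)=I(-z/2^d)$, where $I$ is the independence polynomial. Lemma~\ref{lem:coeff} therefore gives the coefficients of $\ln I$. Peters and Regts \cite{PeR} proved that $I$ has no zeros in a complex neighborhood of $[0,\lambda]$ that depends only on $d$ and $\lambda$. Now apply Lemma~\ref{lem:interp} to $I(\lambda z)$.
\end{proof}

\subsection{Counting with a Small Exponent}

\begin{theorem}\label{thm:small}
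Suppose that $R=1/(ep(2D^2+1))$ is at least $2$. Then the number of solutions of $\Phi$ can be estimated deterministically within a factor $1\pm\eps$ in time $O(n(n/\eps)^\gamma)$, where $\gamma=\log(9D^2)/\log R$.
\end{theorem}

\begin{proof}
For $T\in\mathcal T(S,a)$, list $S\setminus S_T$ as $a_1,a_2,\dots$ and put $S_i=S_T\cup\{a_1,\dots,a_{i-1}\}$. Define rational functions of $t$, by induction on $|S|$, through
$$u_t(S,a)=-\sum_{T\in\mathcal T(S,a)}(-t)^{|T|}\,w_T(1)\prod_i\frac1{1-u_t(S_i,a_i)} .$$
Lemma~\ref{lem:expand} and induction give $1-u_1(S,a)=Z_{S\cup\{a\}}(1)/Z_S(1)$. For $|t|\le R$, induction and Lemma~\ref{lem:gen} with $y=Rp(1-\alpha)^{-D^2}$ give $|u_t|\le\alpha$, because $y(1+\alpha)^{D^2}\le eRp=\alpha$.

Thus $\ln(1-u_t)$ is analytic and bounded by $1$ on this disk. Truncating its Taylor series after degree $\ell$ changes its value at $t=1$ by at most $R^{-\ell}$. Adding the constraints one at a time writes $\ln Z(1)$ as a sum of $m$ such logarithms. So it suffices to take $\ell=\lceil\log(4(D+1)n/\eps)/\log R\rceil$.

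We compute the series from the recursion. By Lemma~\ref{lem:gen} with $x=D^{-2}$ and $y=1/(eD^2)$, at most $(eD^2)^j/D^2$ sets $T$ have size $j$. They can be listed by running the branching procedure. Each needs at most $jD^2$ recursive calls, with the degree lowered by $j$. Up to normalization, $w_T(1)$ is the partition function of a ring CSP with $O(j)$ constraints of constant width. So Theorem~\ref{thm:tool} computes it with $O(2^j)$ operations, working modulo a power of two with $O(j)$ bits.

We store $S$ as an initial segment of the constraints minus a list of $O(\ell)$ deletions. All numbers have $\mathrm{poly}(\ell)$ bits. Ignoring factors polynomial in $\ell$ and $\log n$, the cost $\kappa(l)$ of reaching degree $l$ satisfies
$$\kappa(l)\le O(1)+\sum_{j=1}^{l}(eD^2)^j\big(O(2^j)+j\,\kappa(l-j)\big).$$
Since $\sum_jj3^{-j}=3/4$, induction gives $\kappa(l)=O((3eD^2)^l)$. Finally $3e<9$ and $\log n=O(\ell)$, so the total time is $O(n(9D^2)^\ell)=O(n(n/\eps)^\gamma)$.
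\end{proof}

The condition of \cite{LWYZZ} implies $R\ge2$, so $\gamma=O(\log 2D)$ in their whole range. If $k\ge(2+\eta)\log(8kd)$, then \eqref{eq:cnf} gives $\log R\ge\eta\log(8kd)+1$ and $\log(9D^2)\le2\log(8kd)$. Hence $\gamma\le2/\eta$. Moitra's counting theorem assumes $k\ge60\log d+60\log k+300$, which allows $\eta=58$. This proves Theorem~\ref{thm:informalsmall}.

\subsection{The Exponent Must Grow}

\begin{theorem}\label{thm:lower}
Fix $k\ge21$, and consider CNF formulas whose clauses have $k$ or $k+1$ variables and whose variables occur in at most $12$ clauses. These satisfy the hypothesis of Theorem~\ref{thm:informal}. Suppose that a deterministic algorithm, given such a formula and $c$, estimates the number of solutions within $1\pm1/n^c$ in time $g(c)n^{C}$, with $g$ computable and $C$ constant. Then $\mathrm{FPT}=\#\mathrm{W}[1]$.
\end{theorem}

\begin{proof}
Take a graph with $\kappa\ge4$ parts, each of size $N=2^h\ge2$. We will count the cliques with one vertex in each part, which is $\#\mathrm W[1]$-hard with parameter $\kappa$ \cite{FG}.

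Let variables take values $\pm1$. A \emph{gate} is a function $\gamma$ of three variables. It is either a product gate $xyy'$, or a choice gate $x(y+y')/2$ with top variable $x$. For each assignment to the three variables with $\gamma=-1$, add a clause that is violated exactly when this assignment occurs and $k-3$ new variables are all $-1$. For each assignment with $\gamma=0$, do the same with $k-2$ new variables. Put $s=2^{2-k}$ and $t=s/(1-s)$. Averaging over the new variables, the gate contributes the factor
$$1-s(1-\gamma)=(1-s)(1+t\gamma).$$
A gate has at most six clauses, and each variable will lie in at most two gates.

For each vertex $v$ of the graph, build a chain of $\kappa-3$ product gates in which consecutive gates share one variable. This leaves $\kappa-1$ unshared variables, one for each other part. Make each of them the top of a complete binary tree of choice gates of depth $h$. The $N$ bottom variables of this tree are named $x_{v,u}$, where $u$ ranges over that part. Identify $x_{v,u}$ with $x_{u,v}$ whenever $uv$ is an edge. The formula has $N\le n=O(k\kappa^2N^2)$ variables. If it has $G$ gates, then its number of solutions is $2^n(1-s)^GV$, where $V=\E\prod_\gamma(1+t\gamma)$.

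Expand $V$ into monomials. A monomial survives only if each variable is used by zero or two gates. So a vertex $v$ either uses none of its gates, or uses all its product gates and exactly one top-to-bottom path in each of its trees. A path ending at $x_{v,u}$ requires that $uv$ is an edge and that $u$ uses the path to $x_{u,v}$. Thus between any two parts the used vertices are perfectly matched, and every part has the same number $j$ of them. It follows that
$$V=1+\sum_{j\ge1}a_jw^j,\qquad w=\big(t^{\kappa-3}(t/2)^{h(\kappa-1)}\big)^\kappa,$$
where $a_1$ is the number of cliques and $0\le a_j\le N^{\kappa^2j}$.

Since $2^{-k}\le t/2\le2^{-4}$, we have $N^{-2k\kappa^2}\le w\le N^{-3\kappa^2}$. Hence $V\le2$, and the sum over $j\ge2$ is at most $2N^{2\kappa^2}w^2\le w/4$. With $c=2k\kappa^2+4$, the assumed algorithm gives $V$ within $\pm w/5$. Rounding the resulting estimate of $(V-1)/w$ gives $a_1$. The total time is a computable function of $\kappa$ times $N^{O(1)}$.
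\end{proof}

\section{Conclusion}

We have shown that, under local lemma conditions, the exponent needed for accuracy $1/n^c$ is $o(c)$, and that it is unbounded unless $\mathrm{FPT}=\#\mathrm W[1]$. The algorithm uses the local lemma only to find a zero-free region. So any larger zero-free neighborhood of $[0,1]$ for $Z(z)$ would extend Theorem~\ref{thm:main} at once.

Three things remain unresolved here. We do not know the true rate of growth of the exponent, and the saving $(\log c)^{1/4}$ is unlikely to be the best. Our condition on $pD^2$ differs from the hardness threshold by a constant factor. Finally, for constant $\eps$ our exponent is independent of $k$ and $d$ only when $k$ exceeds $2\log(8kd)$ by a fixed factor. It would be interesting to remove this slack.

\end{document}
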